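\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Bootstrap Percolation with Recovery]{A Sharp Threshold for Bootstrap Percolation with Recovery in Three or More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
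In $r$-neighbor bootstrap percolation with recovery, also called the threshold-$r$ contact process, a healthy site of $\Z^d$ with at least $r$ infected neighbors becomes infected at rate $1$, and an infected site recovers at rate $\eps$. If $\eps=0$ and $r\le d$, then every positive initial density of infection fills the lattice. We show that for all $d\ge r\ge 3$ and every $\eps>0$ there is instead a positive critical density, and that as $\eps\to0$ it equals
\[
\biggl(\frac{\lambda(d,r)+o(1)}{\log_{(r-1)}(1/\eps)}\biggr)^{d-r+1},
\]
where $\lambda(d,r)$ is the constant of Balogh, Bollob\'as, Duminil-Copin, and Morris. Thus the finite-size threshold for $[n]^d$, with $n=1/\eps$, becomes a critical point of the infinite system. Extinction from small densities holds more generally for every update family of resistance at least three. This answers, for all $d\ge3$, a question of Damron, Petrov, and Sivakoff on the zero-temperature Ising model with biased ties. It also proves fixation of the $\UU$-Ising and $\UU$-voter dynamics for every critical family of resistance at least three.
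\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Bootstrap percolation models an infection that can spread only to places where it is already well represented. Let $d\ge r\ge2$, and let $A$ be a set of sites of $\Z^d$ or of the box $[n]^d=\{1,\dots,n\}^d$. In the \emph{$r$-neighbor process}, the sites of $A$ start out infected, and in each round they are joined by every healthy site that has $r$ or more infected neighbors. Infection is permanent. The sites that are infected sooner or later form the \emph{closure} $[A]$. Throughout, $A$ is \emph{$p$-random}: it contains each site with probability $p$, independently. The model goes back to Chalupa, Leath, and Reich~\cite{CLR}.

On $\Z^d$, the closure is almost surely the whole lattice for every $p>0$, by theorems of van Enter~\cite{vE} and Schonmann~\cite{Sch}. Attention has therefore turned to $p_c([n]^d,r)$, the density at which the box is filled with probability $1/2$. Its order was found by Aizenman and Lebowitz~\cite{AL} for $r=2$, and by Cerf and Cirillo~\cite{CC} and Cerf and Manzo~\cite{CM} for $r\ge3$. Holroyd~\cite{Hol} found the leading constant for $d=r=2$. In that case the second term is also known~\cite{GH,HM,HT}.

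To describe the general case, let $\beta_k(u)$ be the positive root of the equation $\beta^2=(1-(1-u)^k)\beta+u(1-u)^k$, and set
\[
\lambda(d,r)=-\int_0^\infty\log\beta_{r-1}\bigl(1-\exp(-z^{d-r+1})\bigr)\,dz .
\]
Write $\log_{(k)}$ for the $k$-fold iterate of the natural logarithm. The lower bound below is due to Balogh, Bollob\'as, Duminil-Copin, and Morris~\cite{BBDM}. The upper bound is due to Uzzell~\cite{Uzz}, who added the second term to a bound of Balogh, Bollob\'as, and Morris~\cite{BBM}.

\begin{theorem}\label{thm:static}
For all $d\ge r\ge2$ there is a constant $c>0$ such that, as $n\to\infty$,
\[
\frac{\lambda(d,r)-o(1)}{\log_{(r-1)}(n)}\le p_c\bigl([n]^d,r\bigr)^{1/(d-r+1)}\le\frac{\lambda(d,r)}{\log_{(r-1)}(n)}-\frac{c}{(\log_{(r-1)}(n))^{3/2}} .
\]
\end{theorem}

This threshold is a finite-size effect. Growth starts from rare droplets, and a box of side $n$ may be too small to contain one. The infinite lattice always contains such droplets, but they arrive at the origin very late, and they can grow only because the initial infections are still waiting for them. The physical systems that motivate the model, such as the stochastic Ising model, have no such permanence. So it is natural to ask what remains of the theory if sites recover, however slowly.

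The basic model for this question is the \emph{threshold-$r$ contact process}. Time is continuous, a healthy site with at least $r$ infected neighbors becomes infected at rate $1$, and every infected site becomes healthy at rate $\eps$. Let $\eta_t\subseteq\Z^d$ be the infected set at time $t$, with $\eta_0=A$. Following Fontes and Schonmann~\cite{FS}, we define the \emph{critical density}
\[
p_c(\Z^d,r,\eps)=\sup\bigl\{p:\Prob(0\in\eta_t)\to0\text{ as }t\to\infty\bigr\}.
\]
If $\eps$ is small, then the process survives from high densities, by the stability theorem of Toom~\cite{Toom}; see also~\cite{DG,MS}. The behavior at low densities has been studied for $r=2$. Chen~\cite{Chen1} proved that small densities die out in two dimensions, for the variant in which the two infected neighbors must lie in perpendicular directions. In contrast, his work in~\cite{Chen2} shows that $p_c(\Z^d,2,\eps)=0$ if $d\ge3$ and $\eps$ is small (see~\cite[Section~1.5]{FS}). A different, deterministic recovery rule in two dimensions is analyzed in~\cite{CG}. For $d\ge r\ge3$ and small $\eps$, we know of no earlier result that decides whether the critical density is positive.

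We prove that it is, and we find its asymptotic value.

\begin{theorem}\label{thm:main}
Let $d\ge r\ge3$. Then $p_c(\Z^d,r,\eps)>0$ for every $\eps>0$. Moreover, there is a constant $c>0$ such that, as $\eps\to0$,
\begin{equation}\label{eq:main}
\frac{\lambda(d,r)-o(1)}{\log_{(r-1)}(1/\eps)}\le p_c(\Z^d,r,\eps)^{1/(d-r+1)}\le\frac{\lambda(d,r)}{\log_{(r-1)}(1/\eps)}-\frac{c}{(\log_{(r-1)}(1/\eps))^{3/2}} .
\end{equation}
\end{theorem}

The proof shows that the transition is abrupt. Below the lower bound, almost surely every site is healthy from some time on. Above the upper bound, the density of infection is $1-o(1)$ at all large times. By Chen's theorem, the restriction $r\ge3$ cannot be removed.

Extinction from small densities is not special to the nearest-neighbor rule. An \emph{update family}~\cite{BSU} is a finite collection $\UU$ of finite subsets of $\Z^d\setminus\{0\}$, called \emph{rules}. In $\UU$-bootstrap percolation, a site $x$ becomes infected once $x+X$ is infected for some $X\in\UU$. A unit vector $u$ is \emph{stable} if no rule is contained in $\{y:\ip{y}{u}<0\}$. We call $u$ \emph{doubly stable} if, for every $\delta>0$, it lies in the interior of the convex cone generated by the stable directions within distance $\delta$ of $u$. We say that $\UU$ has \emph{resistance at least three} if every open hemisphere contains a doubly stable direction.

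This is the condition $r(\UU)\ge3$ in the classification of Balister, Bollob\'as, Morris, and Smith~\cite{BBMS}. Among critical families, it picks out those whose critical probability on the torus involves an iterated logarithm. For the $r$-neighbor family $\NN_r^d$, a direction is stable if and only if it has at most $r-1$ nonzero coordinates. Hence, if $r\ge3$, the coordinate directions $\pm e_i$ are doubly stable and $\NN_r^d$ has resistance at least three.

Let $\rho\ge1$ be at least the Euclidean norm of every element of every rule, and let $0<\eps\le1$. A \emph{$\UU$-system with range $\rho$ and recovery rate $\eps$} is a spin system on $\Z^d$ in which each site $x$ changes state at a rate $c(x,\eta)\in[0,1]$ that depends only on the states within distance $\rho$ of $x$, and which has the following two properties.
\begin{enumerate}
\item[(I)] If $x\notin\eta$ and $c(x,\eta)>0$, then $x+X\subseteq\eta$ for some $X\in\UU$.
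\item[(R)] There is a unit vector $w$ such that $c(x,\eta)\ge\eps$ whenever $x\in\eta$ and every site $y$ with $\|y-x\|\le\rho$ and $\ip{y-x}{w}>0$ is healthy.
\end{enumerate}
No monotonicity is assumed. We say that the system \emph{dies out} if, almost surely, every site is healthy at all sufficiently large times.

\begin{theorem}\label{thm:general}
Let $\UU$ have resistance at least three. For all $\rho$ and $\eps$ there exists $p_0>0$ such that, if $p\le p_0$, then every $\UU$-system with range $\rho$ and recovery rate $\eps$ dies out when started from a $p$-random set.
\end{theorem}

We give two applications. In the zero-temperature Ising dynamics on $\Z^d$, each spin adopts the majority sign of its neighbors at rate $1$. Suppose that ties are resolved in favor of $+$ with probability $q$, and that the initial spins are independently $+$ with probability $p$. For $q=1/2$, Fontes, Schonmann, and Sidoravicius~\cite{FSS} proved that all spins fixate at $-$ if $p$ is small; see also~\cite{Mor11}. Damron, Petrov, and Sivakoff~\cite{DPS} let $q_c(p,d)$ be the infimum of those $q$ for which all spins fixate at $+$. They proved that $q_c(p,d)<1$ for all $p>0$, and asked whether $q_c(p,d)$ is ever strictly between $1/2$ and $1$ \cite[Question~1]{DPS}. For $d\ge3$ it is, and in fact it is extremely close to $1$ when $p$ is small.

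\begin{corollary}\label{cor:ties}
Let $d\ge3$. For every $q<1$, all spins almost surely fixate at $-$ if $p$ is sufficiently small. Moreover, $1/2<q_c(p,d)<1$ for all small $p>0$, and
\[
\log_{(d-1)}\biggl(\frac{1}{1-q_c(p,d)}\biggr)\ge\frac{\lambda(d,d)-o(1)}{p}\qquad\text{as }p\to0 .
\]
\end{corollary}

Morris~\cite{Mor17} extended the zero-temperature dynamics to all update families. In the \emph{$\UU$-Ising dynamics}, the spin at $x$ flips at rate $1$ if, for some $X\in\UU$, all spins in $x+X$ disagree with it. In the \emph{$\UU$-voter dynamics}, its flip rate is the proportion of rules with this property. Morris conjectured that in two dimensions every critical family leads to fixation from high densities, and Blanquicett~\cite{Bl} proved this for families whose droplets are eroded in polynomial time. For resistance at least three, no hypothesis on the erosion time is needed.

\begin{corollary}\label{cor:Uising}
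Let $\UU$ have resistance at least three and at least one direction that is not stable (as every critical family does). If the initial spins are independently $+$ with probability sufficiently close to $1$, then the $\UU$-Ising and $\UU$-voter dynamics almost surely fixate at $+$.
\end{corollary}

Section~\ref{se:outline} explains the ideas of the proof, and Section~\ref{se:notation} collects notation and tools. Section~\ref{se:auxiliary} states a finite-size criterion for extinction, Theorem~\ref{thm:criterion}, and proves the geometric lemmas behind it. The criterion is proved in Section~\ref{se:criterion}, and the results above are deduced in Section~\ref{se:proofs}. Section~\ref{se:open} lists some questions that we leave open.

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{se:outline}

This section is informal and is not used in the proofs.

\subsection{The Role of Recovery}

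If $n$ is a small power of $1/\eps$, then the bootstrap process in a box of side $n$ usually finishes before any site of the box recovers. So, above the threshold of Theorem~\ref{thm:static}, most boxes become completely infected, and Toom's theorem shows that they stay that way. This gives the upper bound.

The lower bound is the main difficulty. At any positive density, the lattice contains arbitrarily large infected droplets, and these grow for as long as they meet infected sites along their faces. Isolated infections disappear after a time of order $1/\eps$. A cluster of diameter $\ell$, however, repairs itself, and in general we can be sure of its disappearance only after a time that is roughly exponential in $\ell^d$. So the density of surviving clusters may decay more slowly than any power of the time. If $r=2$ and $d\ge3$, then this supply is enough for a large droplet to grow forever.

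The same feature obstructs the renormalization of~\cite{FSS}, which is also the basis of~\cite{DPS,Bl}. That method needs times $t$ at which a typical box of side $t$ is free of infection, and here there need not be any.

\subsection{Generations}

If $r\ge3$, then a single cluster on a face of a droplet does not add a new layer to it. Indeed, growth on a face is itself a bootstrap problem, a fact that underlies the work of Cerf and Cirillo~\cite{CC}. If the clusters on a face are sparse, then we can cover them by small pyramids, and the droplet together with the pyramids cannot grow. These pyramids are a simple form of the icebergs used in~\cite{BDMS,BBMS}. They are not stable against still smaller clusters, so they protect the droplet against only one scale of obstacles.

We arrange for one scale to be enough. We sort the infection into \emph{generations} with length scales $L_1\ll L_2\ll\cdots$, much as G\'acs~\cite{Gacs} sorts the errors of a cellular automaton. A defect passes from generation $k$ to generation $k+1$ if about $L_k$ defects crowd together near it, or if the Poisson clocks near it behave unusually. Each of these events has probability at most $e^{-L_k}$, so we can afford to take $L_{k+1}$ nearly exponential in $L_k$. Then $L_{k+2}$ is much larger than the lifetime of generation $k$. At any given time, therefore, there are three kinds of generation.
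\begin{itemize}
\item Generations up to $k-2$ have disappeared.
\item Generations $k-1$ and $k$ are trapped in a set that the bootstrap process cannot leave. This is where pyramids are used.
\item Generations $k+1$ and higher may be growing at full speed, but they have not had time to move a distance comparable to their own scale.
\end{itemize}

Generations $0$ and $1$ are special. They consist of the small and the moderately large components of the bootstrap closure of the initial set, after a few exceptional sites have been removed. The sizes of these components are controlled by~\cite{BBDM}, and this is how $\lambda(d,r)$ enters the lower bound.

\section{Notation and Preliminaries}\label{se:notation}

We fix an update family $\UU$ with at least one stable direction, so that no rule is empty, and we fix $\rho$ as in Section~\ref{se:intro}. From now on, $[A]$ denotes the closure of $A$ under $\UU$-bootstrap percolation on $\Z^d$. Distances and diameters are Euclidean, and $B(x,R)$ is the closed ball of radius $R$ about $x$. For $R\ge1$, it contains at most $(3R)^d$ sites.

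Two sites are \emph{linked} if their distance is at most $\rho$. Connected sets and components always refer to this relation. For the $r$-neighbor rule we take $\rho=1$, which gives the usual notions.

A set $F\subseteq\R^d$ is \emph{$\UU$-closed} if $[F\cap\Z^d]=F\cap\Z^d$. An intersection of $\UU$-closed sets is $\UU$-closed, and so is a union of $\UU$-closed sets at mutual distances greater than $2\rho$. If $Z\subseteq\Z^d$ is $\UU$-closed, then so is any union of components of $Z$, because a site is linked to the sites that infect it.

We use the usual graphical construction of a $\UU$-system (see~\cite{Lig}). Each site has an \emph{infection clock} and a \emph{recovery clock}. These are independent Poisson processes of rate $1$, and each ring carries an independent uniform label in $[0,1]$. A healthy site $x$ changes state when its infection clock rings with label at most $c(x,\eta)$, and an infected site does so when its recovery clock rings with label at most $c(x,\eta)$. A ring of a recovery clock is \emph{strong} if its label is at most $\eps$.

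The \emph{cone} $C_t(\Gamma)$ of a set of sites $\Gamma$ consists of the final sites of all sequences $x_0,\dots,x_j$ with $j\ge0$ such that $x_0\in\Gamma$, consecutive sites are linked, and clocks at $x_1,\dots,x_j$ ring at times $0<t_1<\dots<t_j\le t$. Almost surely, no two rings are simultaneous and there is no infinite sequence of rings at successively linked sites with decreasing times.

Let $\Lambda$ be a set of $N$ sites, listed as $x_1,\dots,x_N$ in a fixed order in which $\ip{x_i}{w}$ is nonincreasing. We say that $\Lambda$ is \emph{wiped during $[s,t]$} if one of the intervals $I=[s+j,s+j+1]\subseteq[s,t]$, with $j$ an integer, has the following two properties. First, no infection clock in $\Lambda$ rings during $I$. Second, when $I$ is cut into $N$ equal parts, $x_i$ has a strong ring in the $i$th part for each $i$. A ball is wiped if its set of sites is.

\begin{lemma}\label{le:confine}
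Almost surely, the following holds for all $F,\Gamma\subseteq\Z^d$ and all $0\le s\le t$. Suppose that $F$ is $\UU$-closed and that $\eta_s\subseteq F\cup C_s(\Gamma)$.
\begin{enumerate}
\item[(i)] We have $\eta_t\subseteq F\cup C_t(\Gamma)$.
\item[(ii)] If $O\subseteq F$ is at distance greater than $\rho$ from $F\setminus O$, and $O$ lies in a set that is wiped during $[s,t]$, then $\eta_t\cap O\subseteq C_t(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $x\in\eta_t$ lies outside $F\cup C_t(\Gamma)$. Then $x\notin\eta_s$, so $x$ was infected by a ring at some time $t_1\in(s,t]$. By (I), and because $F$ is $\UU$-closed, some site $x'\notin F$ linked to $x$ was infected just before $t_1$. The site $x'$ was not in the cone at that time, since otherwise $x\in C_t(\Gamma)$. We may now repeat the argument with $x'$, and so on. This produces an infinite sequence of rings with decreasing times, which is impossible.

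(ii) By (i), at every time in $[s,t]$, each infected site linked to a site of $O$ lies in $O$ or in the cone. Let $I$ be an interval as in the definition of wiping, and choose a strong ring for each site as specified there. We claim that if $x\in O$ is infected just after its chosen ring, then it is in the cone at that time.

We use induction on the position of $x$ in the list. By (R), some site $y$ linked to $x$ with $\ip{y-x}{w}>0$ is infected when $x$ rings. If $y\notin O$, then $y$ is in the cone. If $y\in O$, then $y$ precedes $x$ in the list. No site of $O$ becomes infected during $I$, so $y$ was infected just after its own chosen ring, and it is in the cone by induction. In either case, the ring at $x$ puts $x$ in the cone. This proves the claim.

Hence, at the end of $I$, all infected sites of $O$ are in the cone. This remains true until time $t$. Indeed, a site of $O$ can become infected only if it is linked to an infected site, and as long as the statement holds, every such site is in the cone.
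\end{proof}

The next lemma is a short calculation, which we give in the Appendix.

\begin{lemma}\label{le:clocks}
\begin{enumerate}
\item[(i)] If $L$ is sufficiently large in terms of $d$ and $\rho$, then the event $C_{\sqrt L}(\{x\})\not\subseteq B(x,L)$ has probability at most $e^{-L}$. It depends only on the clocks in $B(x,L+\rho)$.
\item[(ii)] A set of $N$ sites fails to be wiped during $[s,t]$ with probability at most $\exp\bigl(-\lfloor t-s\rfloor(\eps/6N)^N\bigr)$.
\end{enumerate}
\end{lemma}

We will need the following standard form of the Aizenman--Lebowitz lemma; compare~\cite{AL,CC}.

\begin{lemma}\label{le:AL}
Let $A'\subseteq\Z^d$ and $\ell\ge2\rho$. Every component of $[A']$ of diameter at least $\ell$ contains a connected set $S$ such that $S\subseteq[A'\cap S]$ and $\ell\le\diam S\le3\ell$.
\end{lemma}

\begin{proof}
Choose a finite connected subset of the component with diameter at least $\ell$. It is contained in a list $z_1,\dots,z_j$ of sites of the component in which each $z_i$ either belongs to $A'$ or can be infected by its predecessors. Every component $S$ of $\{z_1,\dots,z_i\}$ satisfies $S\subseteq[A'\cap S]$. Take the first $i$ for which some such $S$ has diameter at least $\ell$. Then $S$ consists of $z_i$ together with sets of diameter less than $\ell$ that are linked to $z_i$. So $\diam S\le2\ell+2\rho\le3\ell$.
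\end{proof}

We finish by stating the published results that we use. Part (i) of the next theorem is the form in which the lower bound of Theorem~\ref{thm:static} is proved in~\cite[Theorem~27]{BBDM}, and part (ii) is~\cite[Theorem~4.1]{Uzz}. In both cases we take the parameter $\ell$ of those papers to be $0$.

\begin{theorem}\label{thm:input}
Let $d\ge r\ge2$, and consider the $r$-neighbor process on $[N]^d$ started from a $p$-random set.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there is a constant $b$ such that, if
\[
p\le\biggl(\frac{\lambda(d,r)-\delta}{\log_{(r-1)}(N)}\biggr)^{d-r+1},
\]
then with probability tending to $1$ as $N\to\infty$, every component of the closure has diameter at most $b\log N$.
\item[(ii)] There is a constant $c'>0$ such that, if
\[
p\ge\biggl(\frac{\lambda(d,r)}{\log_{(r-1)}(N)}-\frac{c'}{(\log_{(r-1)}(N))^{3/2}}\biggr)^{d-r+1},
\]
then with probability tending to $1$ as $N\to\infty$, the closure is $[N]^d$.
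\end{enumerate}
\end{theorem}

Finally, here is the case of Toom's theorem~\cite{Toom} that we need. His erosion criterion holds because $\{0\}$ and $\{-e_1,\dots,-e_d\}$ have disjoint convex hulls.

\begin{theorem}\label{thm:Toom}
Let $\zeta_j(v)$, for $v\in\Z^d$ and $j\ge0$, be random variables with values in $\{0,1\}$. Call $(v,j)$ an \emph{error} if $\zeta_j(v)=0$ and one of the following holds: $j=0$; or $\zeta_{j-1}(v)=1$; or $\zeta_{j-1}(v-e_i)=1$ for all $i\in[d]$. For every $\gamma>0$ there exists $\delta>0$ such that, if each finite set $E$ consists entirely of errors with probability at most $\delta^{|E|}$, then $\Prob(\zeta_j(v)=1)\ge1-\gamma$ for all $v$ and $j$.
\end{theorem}

\section{A Finite-Size Criterion and Some Geometry}\label{se:auxiliary}

Say that $p$ is \emph{$N$-subcritical} if, with probability at least $1/2$, every component of $[A\cap[N]^d]$ has diameter less than $(\log N)^2$. This property concerns only the bootstrap process. All of our extinction results follow from the next theorem.

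\begin{theorem}\label{thm:criterion}
Let $\UU$ have resistance at least three. There exists $n_0=n_0(\UU,\rho)$ such that the following holds for all integers $n\ge n_0$. Suppose that
\begin{equation}\label{eq:eps}
\log(1/\eps)\le\frac{\log n}{(\log\log n)^{2d+1}}
\end{equation}
and that $p$ is $N$-subcritical for every integer $N\in[\log n,n]$. Then every $\UU$-system with range $\rho$ and recovery rate $\eps$ dies out when started from a $p$-random set.
\end{theorem}

In this section and the next, $\UU$ has resistance at least three. The aim of this section is Lemma~\ref{le:barrier}, which encloses a droplet in a $\UU$-closed set whose boundary avoids a sparse family of obstacles.

We begin with a version of the rectangles process of~\cite{AL}. A \emph{copy} of a compact convex set $J\subseteq\R^d$ is a set of the form $x+aJ$, where $x\in\R^d$ and $a>0$. We call $a$ its \emph{ratio}.

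\begin{lemma}\label{le:merge}
Let $J$ be a compact convex set with $B(0,1)\subseteq J\subseteq B(0,\kappa)$, and let $L\ge1$ and $R>0$. Suppose that $Y\subseteq\Z^d$ has at most $L$ points in each ball of radius $4\kappa LR$. Then there is a family of copies of $J$, with ratios at most $2LR$ and at mutual distances greater than $2R$, such that each copy contains a point of $Y$ and each ball $B(y,R)$ with $y\in Y$ lies in one of the copies.
\end{lemma}

\begin{proof}
Two copies that intersect are contained in a copy whose ratio is the sum of their ratios. Indeed, if $x_1+a_1z_1=x_2+a_2z_2$ with $z_1,z_2\in J$, then $x=x_1-a_2z_2=x_2-a_1z_1$ satisfies $x_i+a_iJ\subseteq x+(a_1+a_2)J$ for $i=1,2$.

Enumerate $Y$ and introduce the copies $y+2RJ$ one at a time. After each one, merge intersecting pairs as above until the copies are disjoint. A copy formed from $j$ points of $Y$ has ratio $2jR$, so it lies in a ball of radius $2\kappa jR$. If $j$ ever exceeded $L$, then on the first such occasion we would have $j\le2L$, contrary to the hypothesis on $Y$. So each point takes part in at most $L$ mergers, and in the limit we obtain a family of disjoint copies.

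Finally, replace each copy $x+2jRJ$ by $x+(2j-1)RJ$. The old copy contains the $R$-neighborhood of the new one, which gives the bound on distances. Also, $y+2RJ\subseteq x+2jRJ$ implies $y+RJ\subseteq x+(2j-1)RJ$, as one sees by comparing support functions.
\end{proof}

We now choose the shapes to which we apply this lemma. By compactness of the sphere, there is a finite set $T$ of doubly stable directions that meets every open hemisphere. Then
\[
K=\{z\in\R^d:\ip{z}{u}\le1\text{ for all }u\in T\}
\]
is compact and contains $B(0,1)$. A \emph{droplet} is a copy of $K$.

For each $u\in T$, choose a finite set $W_u$ of stable directions such that $u$ lies in the interior of the convex cone generated by $W_u$. We take these directions so close to $u$ that $\ip{v}{u}>0$ for all $v\in W_u$, and that
\begin{equation}\label{eq:sign}
\ip{y}{v}\ge0\quad\Longrightarrow\quad\ip{y}{u}\ge0
\end{equation}
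for every $v\in W_u$ and every element $y$ of a rule. This is possible because the rules have only finitely many elements. A \emph{$u$-pyramid} is a copy of
\[
\{z\in\R^d:\ip{z}{v}\le0\text{ for all }v\in W_u,\text{ and }\ip{z}{u}\ge-1\}.
\]
This set has $-u/2$ as an interior point. It is also compact: there exists $c>0$ such that the cone generated by $W_u$ contains $B(u,c)$, and then every $z$ in the set satisfies $\ip{z}{u}\le-c\|z\|$. Fix a $u$-pyramid $K_u\supseteq B(0,1)$ for each $u\in T$, and fix $\kappa$ such that $B(0,\kappa)$ contains $K$ and every $K_u$.

\begin{lemma}\label{le:pyramids}
Let $u\in T$ and $H=\{z:\ip{z}{u}\le h\}$. Let $G$ be the union of $H$ with a family of $u$-pyramids that meet $H$ and are at mutual distances greater than $2\rho$. Then $G$ is $\UU$-closed.
\end{lemma}

\begin{proof}
Let $x\notin G$ be a site and let $X\in\UU$. We must find a site of $x+X$ outside $G$. The set $x+X$ meets at most one of the pyramids. If it meets none, let $v\in W_u$ be arbitrary. Otherwise, write that pyramid as
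\[
\Delta=\{z:\ip{z-a}{v}\le0\text{ for all }v\in W_u,\text{ and }\ip{z}{u}\ge h'\}.
\]
We have $h'\le h$, because $\Delta$ meets $H$. Since $\ip{x}{u}>h$ and $x\notin\Delta$, we may choose $v\in W_u$ with $\ip{x-a}{v}>0$.

As $v$ is stable, some $y\in X$ satisfies $\ip{y}{v}\ge0$. So $x+y$ lies in no pyramid. By~\eqref{eq:sign}, it does not lie in $H$ either.
\end{proof}

Call $Y\subseteq\Z^d$ \emph{$L$-sparse} if it has at most $L$ points in each ball of radius $L^5/2$.

\begin{lemma}\label{le:barrier}
Let $L$ be sufficiently large, let $Y$ be $L$-sparse, and let $D$ be a droplet. Then there is a $\UU$-closed set of sites $O$ with
\[
D\cap\Z^d\subseteq O\subseteq D+L^5K
\]
such that, for each $y\in Y$, the set $B(y,L^3)\cap\Z^d$ is either contained in $O$ or at distance greater than $2\rho$ from $O$.
\end{lemma}

\begin{proof}
For each $u\in T$, apply Lemma~\ref{le:merge} with $J=K_u$ and $R=2L^3$. This is allowed because $8\kappa L^4\le L^5/2$. We obtain a family $\PP_u$ of $u$-pyramids of diameter at most $8\kappa L^4\le L^5$, at mutual distances greater than $2\rho$, such that each ball $B(y,2L^3)$ with $y\in Y$ lies in one of them.

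Write $D=x+aK=\bigcap_{u\in T}H_u$, where $H_u=\{z:\ip{z-x}{u}\le a\}$. Let $G_u$ be the union of $H_u$ with those members of $\PP_u$ that meet $H_u$, and set
\[
O=\Z^d\cap\bigcap_{u\in T}G_u .
\]
By Lemma~\ref{le:pyramids}, $O$ is $\UU$-closed. It contains $D\cap\Z^d$. Every $z\in G_u$ satisfies $\ip{z-x}{u}\le a+L^5$, so $O\subseteq x+(a+L^5)K=D+L^5K$.

Let $y\in Y$, and for each $u$ let $\Delta_u\in\PP_u$ contain $B(y,2L^3)$. If $\Delta_u$ meets $H_u$ for every $u$, then all sites of $B(y,L^3)$ belong to $O$. Otherwise, some $\Delta_u$ is disjoint from $G_u$. Then $O$ avoids $B(y,2L^3)$, and so it is at distance greater than $L^3\ge2\rho$ from $B(y,L^3)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{se:criterion}

We assume the hypotheses of the theorem. Define scales and times by
\[
L_1=(\log n)^2,\qquad L_{k+1}=\exp\bigl(\sqrt{L_k}/8\bigr),\qquad\tau_1=0,\qquad\tau_k=\sqrt{L_k}\quad(k\ge2).
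\]
In particular, $L_2=n^{1/8}$. We also set $n'=\lceil(\log n)^{13}\rceil$ and $m=(\log n')^2$. If $n_0$ is large enough, then $L_1$ is large and the sequence $(L_k)$ increases rapidly. Every inequality below that needs $L_k$ to be large then holds for all $k$ at once.

Call a site \emph{$\ell$-marked} if it belongs to a connected set $S$ such that $S\subseteq[A\cap S]$ and $\ell\le\diam S\le3\ell$. Whether $x$ is $\ell$-marked depends only on $A\cap B(x,3\ell)$.

\begin{lemma}\label{le:marked}
A given site is $m$-marked with probability at most $L_1^{-6d}$, and it is $L_1$-marked with probability at most $L_2^{-7d}$.
\end{lemma}

\begin{proof}
Let $N\in\{n',n\}$, let $\ell=(\log N)^2$, and let $\theta$ be the probability that a site is $\ell$-marked. The box $[N]^d$ contains the sites of at least $(N/8\ell)^d$ disjoint balls of radius $3\ell$ centered at sites. If one of the centers is $\ell$-marked, then $[A\cap[N]^d]$ has a component of diameter at least $\ell$. Since $p$ is $N$-subcritical, independence gives $(1-\theta)^{(N/8\ell)^d}\ge1/2$, and so $\theta\le(8\ell/N)^d$. It remains to note that $8m/n'\le(\log n)^{-12}=L_1^{-6}$ and $8L_1/n\le n^{-7/8}=L_2^{-7}$.
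\end{proof}

We now define the random sets $\Gamma_k$ of \emph{defects of generation $k$}. Let $\Gamma_1$ be the set of $m$-marked sites. For $k\ge1$, let $\Gamma_{k+1}$ be the set of sites $x$ for which at least one of the following holds.
\begin{enumerate}[(a)]
\item The ball $B(x,L_k^5)$ contains $\lceil L_k\rceil$ points of $\Gamma_k$ at mutual distances greater than $2L_k$.
\item The ball $B(x,L_k^3)$ is not wiped during $[\tau_{k+1},\tau_{k+2}]$.
\item We have $k\ge2$, and $C_{\tau_k}(\{x\})\not\subseteq B(x,L_k)$.
\item We have $k=1$, and either $x$ is $L_1$-marked or $B(x,m)$ is not wiped during $[\tau_1,\tau_2]$.
\end{enumerate}

The following claim is the only place where~\eqref{eq:eps} is used. Its proof is in the Appendix.

\begin{claim}\label{cl:wipe}
For each $k\ge1$, the event in \textup{(b)} has probability at most $e^{-L_k}$. The ball $B(x,m)$ fails to be wiped during $[\tau_1,\tau_2]$ with probability at most $e^{-L_1}$.
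\end{claim}

\begin{lemma}\label{le:defects}
For all $k\ge1$ and $x\in\Z^d$, the event $x\in\Gamma_k$ depends only on the initial states, clocks, and labels in $B(x,L_k)$, and it has probability at most $L_k^{-6d}$.
\end{lemma}

\begin{proof}
For $k=1$, this follows from Lemma~\ref{le:marked} and the inequality $3m\le L_1$. Suppose that it holds for $k$. Then (a)--(d) depend only on what happens in $B(x,L_k^5+L_k)\subseteq B(x,L_{k+1})$.

For sites $y$ at mutual distances greater than $2L_k$, the events $y\in\Gamma_k$ are independent. So the probability of (a) is at most
\[
\bigl((3L_k^5)^dL_k^{-6d}\bigr)^{\lceil L_k\rceil}\le e^{-L_k}.
\]
Using Claim~\ref{cl:wipe} and Lemmas~\ref{le:clocks}(i) and~\ref{le:marked} for the other events, we get
\[
\Prob(x\in\Gamma_{k+1})\le3e^{-L_k}+L_{k+1}^{-7d}\le L_{k+1}^{-6d},
\]
where the last step holds because $L_{k+1}^{6d}=\exp(3d\sqrt{L_k}/4)$.
\end{proof}

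For each $k\ge1$, let $Y_k$ be a maximal subset of $\Gamma_k\setminus\Gamma_{k+1}$ whose points are at mutual distances greater than $2L_k$. Every point of $\Gamma_k\setminus\Gamma_{k+1}$ is within distance $2L_k$ of $Y_k$. Since (a) fails at every point of $Y_k$, the set $Y_k$ is $L_k$-sparse.

The next lemma, which is deterministic, builds the sets that trap the successive generations.

\begin{lemma}\label{le:traps}
There are families $\OO_0,\OO_1,\dots$ of finite sets of sites with the following properties, where $V_k$ denotes the union of the members of $\OO_k$ and $F_k=V_{k-1}\cup V_k$.
\begin{enumerate}
\item[(i)] We have $A\subseteq F_1\cup\Gamma_2$.
\item[(ii)] For $k\ge1$, each member of $\OO_k$ lies in $B(y,L_k^3)$ for some $y\in Y_k$.
\item[(iii)] For $k\ge1$, the set $F_k$ is $\UU$-closed, and each $O\in\OO_{k-1}$ is either contained in $V_k$ or at distance greater than $\rho$ from $F_k\setminus O$.
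\item[(iv)] For $k\ge1$, each member of $\OO_{k-1}$ lies in a ball that is wiped during $[\tau_k,\tau_{k+1}]$.
\item[(v)] For $k\ge2$, we have $C_{\tau_k}(\Gamma_k\setminus\Gamma_{k+1})\subseteq V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'=A\setminus\Gamma_2$. Every component of $[A']$ has diameter less than $L_1$. Indeed, otherwise Lemma~\ref{le:AL} would give a connected set $S\subseteq[A'\cap S]$ with diameter between $L_1$ and $3L_1$. This set would contain a site of $A'$, and that site would be $L_1$-marked, contrary to (d).

Let $\OO_0$ consist of the components of $[A']$ of diameter less than $m$, and let $\OO_1$ consist of the others. Then $F_1=[A']$, which gives (i), and also (iii) for $k=1$. A member of $\OO_0$ contains some $x\in A'$, and so it lies in $B(x,m)$. Since $x\notin\Gamma_2$, this gives (iv) for $k=1$. By Lemma~\ref{le:AL}, a member of $\OO_1$ contains an $m$-marked site of $A'$, that is, a point of $\Gamma_1\setminus\Gamma_2$. So it lies in $B(y,3L_1)$ for some $y\in Y_1$, which gives (ii) for $k=1$.

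Now let $k\ge2$. Apply Lemma~\ref{le:merge} to $Y_k$, with $J=K$, $L=L_k$, and $R=3L_k$. We obtain droplets with ratios at most $6L_k^2$, at mutual distances greater than $6L_k$, that cover the balls $B(y,3L_k)$ with $y\in Y_k$. To each of these droplets apply Lemma~\ref{le:barrier}, with $L=L_{k-1}$ and $Y=Y_{k-1}$. Let $\OO_k$ be the family of $\UU$-closed sets that results.

Each member of $\OO_k$ lies within distance $\kappa L_{k-1}^5\le L_k$ of its droplet. So the members of $\OO_k$ are at mutual distances greater than $4L_k>2\rho$. Each of them has diameter at most $12\kappa L_k^2+2L_k\le L_k^3$ and contains a point of $Y_k$. This proves (ii).

For $k\ge2$, property (iv) follows from (ii) for $k-1$, because (b) fails at every point of $Y_{k-1}$. To see (v), let $x\in\Gamma_k\setminus\Gamma_{k+1}$ and choose $y\in Y_k$ within distance $2L_k$ of $x$. Since (c) fails at $x$, we have $C_{\tau_k}(\{x\})\subseteq B(y,3L_k)\cap\Z^d\subseteq V_k$.

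It remains to prove (iii) for $k\ge2$. By (ii) for $k-1$ and Lemma~\ref{le:barrier}, each member of $\OO_{k-1}$ is either contained in $V_k$ or at distance greater than $2\rho$ from $V_k$. Let $V'$ be the union of the members of the second kind, so that $F_k=V'\cup V_k$. If $k=2$, then $V'$ is a union of components of $[A']$. If $k\ge3$, then it is a union of $\UU$-closed sets at mutual distances greater than $2\rho$. In both cases, $V'$ is $\UU$-closed, and its members are at mutual distances greater than $\rho$. The set $V_k$ is also $\UU$-closed, and it is at distance greater than $2\rho$ from $V'$. This proves (iii).
\end{proof}

We can now follow the process from one time $\tau_k$ to the next.

\begin{lemma}\label{le:induction}
Almost surely, $\eta_{\tau_k}\subseteq F_k\cup C_{\tau_k}(\Gamma_{k+1})$ for all $k\ge1$.
\end{lemma}

\begin{proof}
For $k=1$, this is Lemma~\ref{le:traps}(i). Suppose that it holds for $k$. Since $F_k$ is $\UU$-closed, Lemma~\ref{le:confine}(i) gives
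\[
\eta_{\tau_{k+1}}\subseteq F_k\cup C_{\tau_{k+1}}(\Gamma_{k+1}).
\]
Let $O\in\OO_{k-1}$ be a set that is not contained in $V_k$. By parts (iii) and (iv) of Lemma~\ref{le:traps}, we may apply Lemma~\ref{le:confine}(ii) to $O$ on the interval $[\tau_k,\tau_{k+1}]$. So every site of $O$ that is infected at time $\tau_{k+1}$ lies in $C_{\tau_{k+1}}(\Gamma_{k+1})$. Using Lemma~\ref{le:traps}(v), we conclude that
\[
\eta_{\tau_{k+1}}\subseteq V_k\cup C_{\tau_{k+1}}(\Gamma_{k+1})\subseteq V_k\cup V_{k+1}\cup C_{\tau_{k+1}}(\Gamma_{k+2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{le:defects}, the expected number of points of $\Gamma_i$ within distance $L_i^3$ of a given site is at most $(3L_i^3)^dL_i^{-6d}\le L_i^{-2d}$. This is summable in $i$. By the Borel--Cantelli lemma and Lemma~\ref{le:traps}(ii), almost surely each site belongs to only finitely many of the sets $\Gamma_i$ and only finitely many of the sets $V_i$.

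Let $x\in\Gamma_{k+1}$, and let $i\ge k+1$ be the largest index with $x\in\Gamma_i$. By Lemma~\ref{le:traps}(v), we have $C_{\tau_{k+1}}(\{x\})\subseteq C_{\tau_i}(\{x\})\subseteq V_i$. Hence Lemmas~\ref{le:induction} and~\ref{le:confine}(i) show that, for all $t\in[\tau_k,\tau_{k+1}]$,
\[
\eta_t\subseteq F_k\cup C_{\tau_{k+1}}(\Gamma_{k+1})\subseteq\bigcup_{i\ge k-1}V_i .
\]
Each site lies outside the last union once $k$ is large enough. So it is healthy at all sufficiently large times.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and~\ref{thm:general}}\label{se:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $n\ge n_0$ so large that~\eqref{eq:eps} holds, and let $p_0=n^{-d}/2$. If $p\le p_0$ and $N\le n$, then $A\cap[N]^d$ is empty with probability at least $1/2$. So $p$ is $N$-subcritical, and Theorem~\ref{thm:criterion} applies.
\end{proof}

We prove the lower bound in~\eqref{eq:main} for a class of systems that also includes the Ising dynamics.

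\begin{proposition}\label{prop:lower}
Let $d\ge r\ge3$ and $0<\delta<\lambda(d,r)$. If $\eps$ is sufficiently small and
\[
p\le\biggl(\frac{\lambda(d,r)-\delta}{\log_{(r-1)}(1/\eps)}\biggr)^{d-r+1},
\]
then every $\NN_r^d$-system with range $1$ and recovery rate $\eps$ dies out when started from a $p$-random set.
\end{proposition}

\begin{proof}
Let
\begin{equation}\label{eq:n}
n=\Bigl\lceil\exp\bigl(\log(1/\eps)\,(\log\log(1/\eps))^{2d+2}\bigr)\Bigr\rceil .
\end{equation}
Then $\log\log n=(1+o(1))\log\log(1/\eps)$, so~\eqref{eq:eps} holds for small $\eps$. Because $r\ge3$, we also have $\log_{(r-1)}(n)=(1+o(1))\log_{(r-1)}(1/\eps)$. Therefore, for every $N\in[\log n,n]$,
\[
p\le\biggl(\frac{\lambda(d,r)-\delta/2}{\log_{(r-1)}(n)}\biggr)^{d-r+1}\le\biggl(\frac{\lambda(d,r)-\delta/2}{\log_{(r-1)}(N)}\biggr)^{d-r+1}.
\]
Boxes are $\NN_r^d$-closed, so the closure of $A\cap[N]^d$ is the same in $[N]^d$ as in $\Z^d$. By Theorem~\ref{thm:input}(i), $p$ is $N$-subcritical for all these $N$ once $\eps$ is small. Now apply Theorem~\ref{thm:criterion}.
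\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps\le1$, then the threshold-$r$ contact process is an $\NN_r^d$-system with range $1$ and recovery rate $\eps$. If $\eps>1$, then it becomes one with recovery rate $1$ when we rescale time. So Theorem~\ref{thm:general} shows that the critical density is positive, and Proposition~\ref{prop:lower} gives the lower bound in~\eqref{eq:main}.

For the upper bound, let $n=\lfloor\eps^{-1/(3d)}\rfloor$ and $y=\log_{(r-1)}(1/\eps)$. Let $c'$ be as in Theorem~\ref{thm:input}(ii), and suppose that
\[
p^{1/(d-r+1)}\ge\frac{\lambda(d,r)}{y}-\frac{c'}{2y^{3/2}} .
\]
Since $r\ge3$, we have $\log_{(r-1)}(n)=y+O(1)$. So, for small $\eps$, the hypothesis of Theorem~\ref{thm:input}(ii) holds with $N=n$.

Let $Q_v=nv+[n]^d$ for $v\in\Z^d$, and let $t_0=n^{d+1}$. For $j\ge0$, call $(v,j)$ \emph{good} if the following conditions hold.
\begin{itemize}
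\item There is no strong ring in $Q_v$ during $[jt_0,(j+2)t_0]$.
\item When $[jt_0,(j+1)t_0]$ is cut into $n^d$ intervals of length $n$, every infection clock in $Q_v$ rings in each of these intervals.
\item If $j=0$, then $[A\cap Q_v]=Q_v$.
\end{itemize}
The probability that $(v,j)$ is not good is at most
\[
\delta:=2\eps n^{2d+1}+n^{2d}e^{-n}+\Prob\bigl([A\cap Q_v]\ne Q_v\bigr),
\]
and $\delta\to0$ as $\eps\to0$. The events that the pairs $(v,j)$ are good are independent as $(v,j)$ ranges over all pairs with $j$ of a given parity. So a finite set $E$ contains no good pair with probability at most $\delta^{|E|/2}$.

Set $\zeta_j(v)=1$ if $Q_v$ is completely infected throughout $[(j+1)t_0,(j+2)t_0]$, and $\zeta_j(v)=0$ otherwise. We claim that a good pair $(v,j)$ is not an error in the sense of Theorem~\ref{thm:Toom}. In this process, only strong rings cause recoveries. So no site of $Q_v$ recovers during $[jt_0,(j+2)t_0]$, and during the first half of this interval the infection in $Q_v$ makes at least $n^d$ rounds of the bootstrap process. This fills $Q_v$ if $j=0$. If $\zeta_{j-1}(v)=1$, then $Q_v$ is already full at time $jt_0$. Finally, suppose that $\zeta_{j-1}(v-e_i)=1$ for all $i\in[d]$. Then the boxes $Q_{v-e_i}$ are full throughout $[jt_0,(j+1)t_0]$. Since $r\le d$, the sites of $Q_v$ become infected in order of the sum of their coordinates, which takes at most $dn\le n^d$ rounds. This proves the claim.

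By Theorem~\ref{thm:Toom}, $\inf_{t\ge t_0}\Prob(0\in\eta_t)\to1$ as $\eps\to0$, uniformly over the values of $p$ considered. This proves the upper bound, with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ties}]
Regard the $+$ spins as infected. A $-$ spin can flip only if it has at least $d$ neighbors that are $+$. A $+$ spin at $x$ flips at rate at least $1-q$ if the spins at $x+e_1,\dots,x+e_d$ are all $-$. So the dynamics form an $\NN_d^d$-system with range $1$ and recovery rate $1-q$, with $w$ parallel to $(1,\dots,1)$. The first assertion now follows from Theorem~\ref{thm:general}.

For the rest, fix $\delta>0$, and for small $p$ define $q$ by $\log_{(d-1)}(1/(1-q))=(\lambda(d,d)-\delta)/p$. By Proposition~\ref{prop:lower}, the spins fixate at $-$. The dynamics are monotone in $q$, so $q_c(p,d)\ge q>1/2$. The inequality $q_c(p,d)<1$ is~\cite[Theorem~1.1]{DPS}.
\end{proof}

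\begin{proof}[Proof of Corollary~\ref{cor:Uising}]
Regard the $-$ spins as infected. Then (I) holds for both dynamics. Let $u$ be a direction that is not stable, so that some rule lies in $\{y:\ip{y}{u}<0\}$. Then (R) holds with $w=-u$ and $\eps=1/|\UU|$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Open Questions}\label{se:open}

The two bounds in~\eqref{eq:main} agree only to first order. We expect the upper bound to have the correct form.

\begin{conjecture}\label{conj:second}
Let $d\ge r\ge3$. As $\eps\to0$,
\[
p_c(\Z^d,r,\eps)^{1/(d-r+1)}=\frac{\lambda(d,r)}{\log_{(r-1)}(1/\eps)}-\Theta\biggl(\frac{1}{(\log_{(r-1)}(1/\eps))^{3/2}}\biggr).
\]
\end{conjecture}

Recovery plays no further part in this problem. If $y=\log_{(r-1)}(1/\eps)$, then the integer $n$ in~\eqref{eq:n} satisfies $\log_{(r-1)}(n)=y+O(\log y)$, and an error of this size does not affect the second term. So, by Theorem~\ref{thm:criterion}, it would be enough to prove Theorem~\ref{thm:input}(i) with $\delta$ replaced by a large multiple of $(\log_{(r-1)}(N))^{-1/2}$. It would even suffice to bound the diameters by $(\log N)^2$.

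Our argument says nothing about critical families of resistance two. Chen's results~\cite{Chen1,Chen2} show that both outcomes occur among them. It would be interesting to find a condition on $\UU$ that decides, in dimensions $d\ge3$, whether slow recovery makes small densities die out.

Finally, we do not expect the bound in Corollary~\ref{cor:ties} to be sharp, because isolated $+$ spins disappear at rate $1$ however close $q$ is to $1$. What is the order of magnitude of $\log_{(d-1)}(1/(1-q_c(p,d)))$ as $p\to0$?

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{BBMS} P.~Balister, B.~Bollob\'as, R.~Morris, and P.~Smith, \emph{Universality for monotone cellular automata}, arXiv:2203.13806.

\bibitem{BBDM} J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin, and R.~Morris, \emph{The sharp threshold for bootstrap percolation in all dimensions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2667--2701; arXiv:1010.3326.

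\bibitem{BBM} J.~Balogh, B.~Bollob\'as, and R.~Morris, \emph{Bootstrap percolation in three dimensions}, Ann. Probab. \textbf{37} (2009), 1329--1380.

\bibitem{Bl} D.~Blanquicett, \emph{Fixation for two-dimensional $\UU$-Ising and $\UU$-voter dynamics}, arXiv:2003.02420.

\bibitem{BDMS} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris, and P.~Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. \textbf{126} (2023), 620--703.

\bibitem{BSU} B.~Bollob\'as, P.~Smith, and A.~Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

\bibitem{CC} R.~Cerf and E.~N.~M. Cirillo, \emph{Finite size scaling in three-dimensional bootstrap percolation}, Ann. Probab. \textbf{27} (1999), 1837--1850.

\bibitem{CM} R.~Cerf and F.~Manzo, \emph{The threshold regime of finite volume bootstrap percolation}, Stochastic Process. Appl. \textbf{101} (2002), 69--82.

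\bibitem{CLR} J.~Chalupa, P.~L. Leath, and G.~R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{Chen1} H.-N. Chen, \emph{On the stability of a population growth model with sexual reproduction on $\Z^2$}, Ann. Probab. \textbf{20} (1992), 232--285.

\bibitem{Chen2} H.-N. Chen, \emph{On the stability of a population growth model with sexual reproduction on $\Z^d$, $d\ge2$}, Ann. Probab. \textbf{22} (1994), 1195--1226.

\bibitem{CG} T.~Coker and K.~Gunderson, \emph{A sharp threshold for a modified bootstrap percolation with recovery}, arXiv:1505.08030.

\bibitem{DPS} M.~Damron, L.~Petrov, and D.~Sivakoff, \emph{Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP}, Comm. Math. Phys. \textbf{362} (2018), 185--217.

\bibitem{DG} R.~Durrett and L.~Gray, \emph{Some peculiar properties of a particle system with sexual reproduction}, unpublished manuscript.

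\bibitem{vE} A.~C.~D. van Enter, \emph{Proof of Straley's argument for bootstrap percolation}, J. Stat. Phys. \textbf{48} (1987), 943--945.

\bibitem{FS} L.~R. Fontes and R.~H. Schonmann, \emph{Threshold $\theta\ge2$ contact processes on homogeneous trees}, Probab. Theory Related Fields \textbf{141} (2008), 513--541.

\bibitem{FSS} L.~R. Fontes, R.~H. Schonmann, and V.~Sidoravicius, \emph{Stretched exponential fixation in stochastic Ising models at zero temperature}, Comm. Math. Phys. \textbf{228} (2002), 495--518.

\bibitem{Gacs} P.~G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. \textbf{103} (2001), 45--267.

\bibitem{GH} J.~Gravner and A.~E. Holroyd, \emph{Slow convergence in bootstrap percolation}, Ann. Appl. Probab. \textbf{18} (2008), 909--928.

\bibitem{HM} I.~Hartarsky and R.~Morris, \emph{The second term for two-neighbour bootstrap percolation in two dimensions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6465--6505.

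\bibitem{HT} I.~Hartarsky and A.~Teixeira, \emph{Bootstrap percolation is local}, arXiv:2404.07903.

\bibitem{Hol} A.~E. Holroyd, \emph{Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields \textbf{125} (2003), 195--224.

\bibitem{Lig} T.~M. Liggett, \emph{Interacting particle systems}, Springer, New York, 1985.

\bibitem{Mor11} R.~Morris, \emph{Zero-temperature Glauber dynamics on $\Z^d$}, Probab. Theory Related Fields \textbf{149} (2011), 417--434.

\bibitem{Mor17} R.~Morris, \emph{Bootstrap percolation, and other automata}, European J. Combin. \textbf{66} (2017), 250--263.

\bibitem{MS} T.~Mountford and R.~H. Schonmann, \emph{The survival of large dimensional threshold contact processes}, Ann. Probab. \textbf{37} (2009), 1483--1501.

\bibitem{Sch} R.~H. Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. \textbf{20} (1992), 174--193.

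\bibitem{Toom} A.~L. Toom, \emph{Stable and attractive trajectories in multicomponent systems}, Multicomponent random systems, Adv. Probab. Related Topics, vol.~6, Dekker, New York, 1980, pp.~549--575.

\bibitem{Uzz} A.~J. Uzzell, \emph{An improved upper bound for bootstrap percolation in all dimensions}, Combin. Probab. Comput. \textbf{28} (2019), 936--960; arXiv:1204.3190.

\end{thebibliography}

\appendix
\section{}\label{appendix}

This appendix contains the two calculations that were postponed above.

\begin{proof}[Proof of Lemma~\ref{le:clocks}]
(i) If the cone leaves $B(x,L)$ by time $\sqrt L$, then it does so along a sequence of at least $j=\lceil L/\rho\rceil$ rings. Each site is linked to at most $(3\rho)^d$ sites, and its two clocks together ring at rate $2$. So the expected number of sequences of $j$ rings that start from $x$ and end by time $\sqrt L$ is at most
\[
\frac{\bigl(2(3\rho)^d\sqrt L\bigr)^j}{j!}\le\biggl(\frac{2e\rho(3\rho)^d}{\sqrt L}\biggr)^{j}\le e^{-L}
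\]
for large $L$. To see that the event is local, stop the sequence when it first leaves $B(x,L)$.

(ii) The strong rings at a site form a Poisson process of rate $\eps$ that is independent of the infection clock. So each unit interval has the two required properties with probability
\[
e^{-N}\bigl(1-e^{-\eps/N}\bigr)^N\ge\Bigl(\frac{\eps}{2eN}\Bigr)^N\ge\Bigl(\frac{\eps}{6N}\Bigr)^N .
\]
There are $\lfloor t-s\rfloor$ such intervals, and they are independent.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:wipe}]
By Lemma~\ref{le:clocks}(ii), a set of $N$ sites fails to be wiped during $[s,t]$ with probability at most $e^{-L}$, provided that
\begin{equation}\label{eq:wipe}
\log\lfloor t-s\rfloor\ge\log L+N\log(6N/\eps).
\end{equation}

For $B(x,m)$, we have $N\le(3m)^d=O\bigl((\log\log n)^{2d}\bigr)$. By~\eqref{eq:eps}, the right-hand side of~\eqref{eq:wipe} with $L=L_1$ is $O(\log n/\log\log n)$. Since $\tau_2-\tau_1=n^{1/16}$, the inequality holds for large $n$.

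For $B(x,L_k^3)$, we have $N\le(3L_k^3)^d$ and $\log(1/\eps)\le\log n\le L_k$. So the right-hand side of~\eqref{eq:wipe} with $L=L_k$ is at most $L_k^{3d+2}$. On the other hand, $\tau_{k+1}\le\tau_{k+2}/2$ and
\[
\log\tau_{k+2}=\frac{\sqrt{L_{k+1}}}{16}=\frac{1}{16}\exp\biggl(\frac{\sqrt{L_k}}{16}\biggr)\ge L_k^{3d+3}.
\]
So~\eqref{eq:wipe} holds in this case too.
\end{proof}

\end{document}
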